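\documentclass[10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}[coro]{Lemma}
\newtheorem{prop}[coro]{Proposition}
\newtheorem{rem}[coro]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\opA}{\mathcal{A}}
\newcommand{\W}{\mathbf{W}_\Phi}
\newcommand{\wt}{\widetilde}
\newcommand{\hE}{\widehat{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{Pointwise potential estimates for fully anisotropic elliptic equations\\ with arbitrary convex growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a pointwise potential estimate for quasilinear elliptic equations with measure data and measurable coefficients, whose growth is governed by an arbitrary $N$-function of the full gradient. No doubling condition and no bound on the anisotropy is imposed, and the constant does not depend on the $N$-function. The potential is explicit. It is of Wolff type in the isotropic case, and it is always dominated by the supremum bound obtained by symmetrization.

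A nesting condition on the sublevel sets of the conjugate function yields the local form of the estimate, and in the $\Delta_2$ class it is also necessary for it. Under this condition, local regularity of solutions in rearrangement invariant spaces is equivalent to a mapping property of a one-dimensional Hardy-type operator. We also show that, in contrast with the isotropic theory, no matching lower bound exists.
\end{abstract}

\begin{keyword}
anisotropic equations \sep measure data \sep Orlicz growth \sep rearrangement \sep Wolff potential
\MSC[2020] 35J62 (31C45, 35B45, 35R06, 46E30)
\end{keyword}
\end{frontmatter}

\section{Introduction}

Pointwise estimates by nonlinear potentials reduce much of the regularity theory of quasilinear equations to the study of explicit integral operators, see \cite{KuMi}. They have been developed mostly for operators that grow at the same rate in all directions. We provide such an estimate for
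\begin{equation}\label{eq}
-\dv\opA(x,Du)=\mu\qquad\text{in }\Omega\subset\rn,\quad n\ge2,
\end{equation}
when the growth of $\opA$ is described by an arbitrary $N$-function $\Phi$ of the vector $Du$. The rate of growth may depend on the direction, it may be almost linear or exponential, and the fast and slow directions may rotate as $|Du|$ increases.

\medskip
For isotropic growth $\Phi(\xi)=G(|\xi|)$, the relevant operator is
\begin{equation}\label{wolff}
\mathbf{W}_{1,\psi}\mu(x)=\int_0^\infty\psi\Big(\frac{\mu(B(x,r))}{r^{n-1}}\Big)\,dr,\qquad \psi\approx(G')^{-1}.
\end{equation}
Kilpel\"ainen and Mal\'y \cite{KM92,KM94} proved that it controls solutions of $p$-Laplace type equations from above and from below. This was extended to doubling functions $G$ in \cite{Maly,CGZG}, see also \cite{CKLZ} for the related potential theory. Cianchi \cite{Ci-pot} combined such estimates with a rearrangement inequality, and reduced local regularity in rearrangement invariant spaces to Hardy-type inequalities. Borowski, Chlebicka and Miasojedow \cite{BCM} proved the rearrangement inequality for \eqref{wolff} with any non-decreasing left-continuous $\psi$. They derived local regularity from it in the isotropic doubling case, where a pointwise estimate was available.

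For fully anisotropic problems, \cite[Section~6]{BCM} relies instead on the symmetrization estimate of \cite{Ci-sym},
\begin{equation}\label{sym}
u^*(t)\le C\int_t^{|\Omega|}s^{\frac1n-1}\psi\big(Cs^{\frac1n}f^{**}(s)\big)\,ds ,
\end{equation}
for the Dirichlet problem with $\mu=f\,dx$. Here $\psi$ is determined by the volumes of the sublevel sets of $\Phi$. This estimate is global, and it does not say where $u$ is large. Existence and global integrability in this setting are treated in \cite{ACCZG}, and local boundedness of minimizers in \cite{Ci-loc,CS}.

More is known for $\Phi(\xi)=\sum_i|\xi_i|^{p_i}$. The condition
\begin{equation}\label{threshold}
\sum_{i=1}^n\frac1{p_i}<1+\frac{n-1}{\max_ip_i}
\end{equation}
appears in the existence theory for $L^1$ data \cite{BGM}, and under it C\^{\i}rstea and V\'etois \cite{CV} obtained pointwise upper bounds for fundamental solutions. Continuity for $L^1$ data when $\sum_i1/p_i=1$ is studied in \cite{SSY}. When the exponents are far apart, solutions with zero datum may be unbounded along a line \cite{Gia,Mar}. To our knowledge, no pointwise potential estimate has been available for a general $\Phi$.

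\medskip
Let us describe the results, which are stated in Section~\ref{sec:main} and proven in Section~\ref{sec:proofs}. We define an explicit potential $\W$ from the sublevel sets of the Young conjugate $\wt\Phi$. Theorem~\ref{T1} states that, for \emph{every} $\Phi$, solutions of the Dirichlet problem satisfy
\[
u(x)\le\W(C\mu)(x),
\]
with $C$ independent of $\Phi$. For radial $\Phi$ this gives the upper bound by \eqref{wolff}, and for every $\Phi$ it gives the case $t=0$ of \eqref{sym}. For sums of powers it covers all exponents, including those beyond \eqref{threshold}, and it identifies the directions in which singularities can spread (Corollary~\ref{C:powers}).

Theorem~\ref{T2} is the local estimate. It holds under a geometric condition \textbf{(B)}, which reduces to \eqref{threshold} for sums of powers. For $\Phi\in\Delta_2$ the local estimate holds if and only if \textbf{(B)} does. Theorem~\ref{T3} is the rearrangement inequality for $\W$.

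In Section~\ref{sec:reg} we infer that, under \textbf{(B)}, local regularity in rearrangement invariant spaces is \emph{equivalent} to a one-dimensional property (Theorem~\ref{T4}). This gives a local version of the anisotropic result of \cite{BCM}, together with its converse. In Section~\ref{sec:fail} we construct a fundamental solution that vanishes on a half-space touching its pole (Theorem~\ref{T5}). Hence no estimate valid for the whole class of operators can be two-sided.

The scheme of raising the level of $u$ along sets shrinking to a point is due to \cite{KM94}. Estimating the flux through level sets is the basic step of symmetrization \cite{Tal}. Adapting the shape of the sets to the solution is the idea of intrinsic scaling \cite{DiB}, used for parabolic potential estimates in \cite{LSS}. Our iteration tracks only the volume of a superlevel set and the flux through it. It uses no Harnack inequality, no Sobolev embedding and no comparison principle, and this is what makes the constants independent of $\Phi$.

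\section{Estimates by the potential $\W$}\label{sec:main}

Throughout, $\Phi:\rn\to[0,\infty)$ is an $N$-function. That is, $\Phi$ is convex, even and positive off the origin, and $\Phi(\xi)/|\xi|$ tends to $0$ at the origin and to $\infty$ at infinity. We take $\Phi\in C^1$, which is used only to construct examples. We set $n'=n/(n-1)$.

\medskip
\noindent\underline{Assumption \textbf{(A)}}. The map $\opA:\Omega\times\rn\to\rn$ is a Carath\'eodory function and, for some $\Lambda\ge1$,
\[
\Phi(\xi/\Lambda)\le\opA(x,\xi)\cdot\xi,\qquad \wt\Phi\big(\opA(x,\xi)/\Lambda\big)\le\opA(x,\xi)\cdot\xi .
\]

\medskip
Monotonicity is not assumed. The assumption is satisfied by $\nabla\Phi$, and by the operators of \cite{ACCZG} and \cite[Section~6]{BCM} when the additive term $h$ there is zero.

We consider real-valued Borel functions $u$ whose truncations belong to $W^{1,1}_{loc}(\Omega)$, and write
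\[
\sigma:=\opA(x,Du),\qquad e:=\sigma\cdot Du .
\]
We require $e\one_{\{|u|<k\}}\in L^1_{loc}(\Omega)$ for all $k$. Let $\mu$ be a nonnegative Radon measure, and let $Z$ be a Lebesgue null set carrying its singular part. We call $u$ a \emph{subsolution} to \eqref{eq} if
\begin{equation}\label{sub}
\frac1{b-a}\int_{\{a<u<b\}}e\,\eta\,dx\le\int_{\{u>a\}\cup Z}\eta\,d\mu+\int_{\{u>a\}}|\sigma\cdot D\eta|\,dx
\end{equation}
for all $a<b$ and all Lipschitz $\eta\ge0$ with compact support in $\Omega$. We say that $u$ has \emph{zero boundary values} if $u_+$, extended by zero, has the above properties in $\rn$ for $0\le a<b$.

Inequality \eqref{sub} is what one gets by testing \eqref{eq} with $\eta\min\{(u-a)_+,b-a\}/(b-a)$. So it holds for weak solutions and for renormalized solutions \cite{DMOP}, with $\mu$ the positive part of the datum. Estimates from below follow by considering $-u$ and the operator $-\opA(x,-\xi)$.

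To define the potential, for $\lambda>0$ we put
\[
F_\lambda:=\{y\in\rn:\wt\Phi(y)<\lambda\},\qquad E_\lambda:=|F_\lambda|^{-\frac1{n-1}}F_\lambda .
\]
One may think of $E_\lambda$ as the region around a unit point source where the energy density should exceed $\lambda$. The volume $|E_\lambda|$ decreases in $\lambda$, but the sets themselves may stretch. We therefore fix any $\theta\in(0,\frac1n]$ and introduce the possibly unbounded hulls
\[
\hE_\lambda:=\operatorname{conv}\bigcup_{t\ge\lambda}\Big(\frac{|E_\lambda|}{|E_t|}\Big)^{\theta}E_t .
\]
With $\sup\emptyset=0$, we define
\begin{gather}
\rho_\mu(x,\lambda):=\sup\big\{r>0:\ \mu(G)>r^{n-1}\text{ for some Borel }G\subset x+r\hE_\lambda\text{ with }|G|\le|rE_\lambda|\big\},\label{rho}\\
\W^{\lambda_0}\mu(x):=\int_{\lambda_0}^\infty\rho_\mu(x,\lambda)\,|E_\lambda|\,d\lambda,\qquad \W:=\W^0 .\label{W}
\end{gather}
Thus the datum is rearranged, but only inside the hull.

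Finally, let $\Theta(\tau)$ be the level $\lambda$ at which $|F_\lambda|=\tau^n$, and let $\psi(\tau):=\Theta(\tau)/\tau$. This function is non-decreasing. Up to dimensional constants it is the function in \eqref{sym}, denoted by $\Psi_\Diamond^{-1}$ in \cite{BCM}. Indeed, $F_\lambda$ is comparable to $\lambda$ times the polar body of $\{\Phi\le\lambda\}$.

\begin{theo}\label{T1}
Let $\Phi$ be any $N$-function, let $\opA$ satisfy {\bf(A)}, and let $\Omega$ be a bounded open set. Suppose $u$ is a subsolution to \eqref{eq} with zero boundary values and $0<\mu(\Omega)<\infty$. Then there exists $C=C(n,\Lambda,\theta)$ such that for a.e. $x\in\Omega$
\begin{equation}\label{est1}
u(x)\le\W(C\mu)(x).
\end{equation}
Moreover, with $\tau_0=|\Omega|^{-1/n'}\mu(\Omega)$ and $\lambda_0=\Theta(\tau_0)$, for a.e. $x\in\Omega$
\begin{equation}\label{est2}
u(x)\le\W^{\lambda_0}(C\mu)(x)+C|\Omega|^{\frac1n}\psi(C\tau_0).
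\end{equation}
\end{theo}

The second form is the useful one when $\int_0^1|E_\lambda|\,d\lambda=\infty$, as for the $p$-Laplacian with $p\ge n$. Both estimates pass to a.e. limits of solutions with truncated $L^1$ data.

The potential takes a simpler form when the sets $E_\lambda$ shrink in all directions.

\medskip
\noindent\underline{Assumption \textbf{(B)}}. There exist $\theta\in(0,\frac1n]$ and $L\ge1$ such that
\[
E_{\lambda'}\subset L\Big(\frac{|E_{\lambda'}|}{|E_\lambda|}\Big)^\theta E_\lambda\qquad\text{whenever }0<\lambda\le\lambda' .
\]

\medskip
Under \textbf{(B)} we use this $\theta$ in the definition of $\W$. Then $\hE_\lambda\subset LE_\lambda$, so that
\begin{equation}\label{plain}
\rho^0_\mu\le\rho_\mu\le\rho^0_{L^{n-1}\mu},\qquad\text{where}\quad\rho_\mu^0(x,\lambda):=\sup\{r>0:\mu(x+rE_\lambda)>r^{n-1}\}.
\end{equation}

\begin{rem}\rm
Assumption \textbf{(B)} holds in each of the following cases, see Lemma~\ref{L:B}:
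\begin{itemize}
\item $\Phi$ is radial, with no further condition;
\item $\Phi(\xi)=\sum_i|\xi_i|^{p_i}$ and \eqref{threshold} holds;
\item $t^p\Phi(\xi)\le\Phi(t\xi)\le t^q\Phi(\xi)$ for $t\ge1$, where $1<p\le q\le\infty$ and $(n-1)/p'>(n-2)/q'$.
\end{itemize}
Here $q=\infty$ means that no upper bound is imposed, which is allowed if $p>n-1$. In the plane any $p>1$ suffices. For instance, the function $|\xi_1+3\xi_2|^p+e^{|2\xi_1-\xi_2|^\beta}-1$ from \cite{ACCZG}, with $p,\beta>1$, satisfies \textbf{(B)}.
\end{rem}

We write $\|\cdot\|_U$ for the gauge of a symmetric convex set $U$. The rearrangements $f^*$ and $f^{**}$ are recalled in Section~\ref{sec:prel}.

\begin{theo}\label{T2}
Assume {\bf(A)} and {\bf(B)}. Let $u$ be a subsolution to \eqref{eq} and let $V=x_0+rE_{\lambda_0}\Subset\Omega$. Suppose that $M\ge1$ and
\[
\frac{\mu(V)}{r^{n-1}}+\frac1{|V|}\int_V\|\sigma\|_{F_{\lambda_0}}\,dx\le M .
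\]
Then there exist $C=C(n,\Lambda,\theta)$ and $N=N(n,\Lambda,\theta,L,M)\ge1$ such that for a.e. $x\in x_0+\frac r4E_{\lambda_0}$
\begin{equation}\label{est3}
u(x)\le(u_+\one_V)^*\Big(\frac{|V|}N\Big)+Nr\lambda^*|E_{\lambda_0}|+\W^{\lambda_0}(C\mu|_V)(x),
\end{equation}
where $\lambda^*$ is defined by $|E_{\lambda^*}|=|E_{\lambda_0}|/N$.

Conversely, let $\Phi\in\Delta_2$. Suppose that for every $\Lambda$ and $M$ there is $N$ such that \eqref{est3} holds for all operators satisfying {\bf(A)}, all $V$, and all Lipschitz subsolutions with $\mu=0$ obeying the above bound. Then $\Phi$ satisfies {\bf(B)}.
\end{theo}

For the $p$-Laplacian, $V$ is a ball, say of radius $R$. The middle term in \eqref{est3} is then of order $R\lambda_0^{1/p}$, and $\lambda_0^{1/p'}$ can be taken to be the average of $|Du|^{p-1}$ over $V$.

The next result is the anisotropic counterpart of \cite[Theorem~1]{BCM}.

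\begin{theo}\label{T3}
Assume {\bf(B)}. Let $0\le f\in L^1(\rn)$, $\tau_0>0$ and $\lambda_0=\Theta(\tau_0)$. There exists $C=C(n,L)$ such that, with $s_0=C(\|f\|_{L^1}/\tau_0)^{n'}$,
\begin{equation}\label{est4}
(\W^{\lambda_0}f)^*(t)\le C\int_{\min\{t,s_0\}}^{s_0}s^{\frac1n-1}\psi\big(Cs^{\frac1n}f^{**}(s)\big)\,ds\qquad\text{for }t\ge0 .
\end{equation}
For $t=0$ this holds for every $\Phi$, with $C=C(n)$.
\end{theo}

Under \textbf{(B)}, the right-hand side of \eqref{est4} is attained up to constants by actual solutions, see Proposition~\ref{P:extremal}. When \textbf{(B)} fails, we do not claim that $\W$ is the smallest possible potential. However, Proposition~\ref{P:hull} shows that $\rho$ cannot then be replaced by $\rho^0$ in general.

\section{Preliminaries}\label{sec:prel}

We use $f^*(t)=\sup\{s\ge0:|\{|f|>s\}|>t\}$ and $f^{**}(t)=\frac1t\int_0^tf^*(s)\,ds$. The function $f^{**}$ is non-increasing, $tf^{**}(t)$ is non-decreasing, and $\int_G|f|\,dx\le\int_0^{|G|}f^*\,ds$. For rearrangement invariant spaces we refer to \cite{BS}.

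The sets $F_\lambda$ are open, bounded, convex and symmetric. By convexity of $\wt\Phi$,
\begin{equation}\label{F}
F_\lambda\subset F_{\lambda'}\subset\tfrac{\lambda'}\lambda F_\lambda\qquad\text{for }\lambda\le\lambda'.
\end{equation}
We have $|E_\lambda|=|F_\lambda|^{-1/(n-1)}$ and $E_\lambda=|E_\lambda|F_\lambda$. The volume $|E_\lambda|$ decreases continuously from $\infty$ to $0$, and by \eqref{F}
\begin{equation}\label{double}
|E_{2\lambda}|\ge2^{-n'}|E_\lambda|\ge\tfrac14|E_\lambda| .
\end{equation}
If $\lambda\le\lambda'$ and $\beta=|E_{\lambda'}|/|E_\lambda|$, then
\begin{equation}\label{incl}
E_\lambda\subset\beta^{-1}E_{\lambda'},\qquad\hE_{\lambda'}\subset\beta^\theta\hE_\lambda,\qquad\hE_\lambda\subset\beta^{-1}\hE_{\lambda'} .
\end{equation}
The first inclusion is $F_\lambda\subset F_{\lambda'}$, and the second is immediate from the definition. For the third, consider the generating sets of $\hE_\lambda$. Those with $t\ge\lambda'$ lie in $\beta^{-\theta}\hE_{\lambda'}$. Those with $\lambda\le t\le\lambda'$ lie in $\beta^{-1}E_{\lambda'}$, by the first inclusion.

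It follows that $\rho_\mu(x,\lambda)$ is non-increasing in $\lambda$. It is lower semicontinuous in $x$, since one may take $G$ compact in \eqref{rho}. Also $A\rho_\mu\le\rho_{A^{n-1}\mu}$ for $A\ge1$. Hence constants can be moved inside the potential:
\begin{equation}\label{inside}
A\,\W^{\lambda_0}\mu\le\W^{\lambda_0}(A^{n-1}\mu)\qquad\text{for }A\ge1.
\end{equation}

Assumption \textbf{(A)} enters only through the following two inequalities, valid for every $\lambda>0$:
\begin{equation}\label{S}
|y\cdot Du|\le\Lambda|E_\lambda|\,(\lambda+e)\quad\text{for }y\in E_\lambda,\qquad\qquad\|\sigma\|_{E_\lambda}\le\frac{\Lambda(\lambda+e)}{\lambda|E_\lambda|}.
\end{equation}
The first follows from Young's inequality, as $|y\cdot Du|\le\Lambda(\wt\Phi(y)+\Phi(Du/\Lambda))\le\Lambda(\lambda+e)$ for $y\in F_\lambda$. The second follows from $\|y\|_{F_\lambda}\le1+\wt\Phi(y)/\lambda$ with $y=\sigma/\Lambda$.

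\section{Proofs of Theorems~\ref{T1}, \ref{T2}, and~\ref{T3}, and direct consequences}\label{sec:proofs}

\subsection{The iteration}

We fix the constants
\[
\kappa=4^{-1/\theta}\le4^{-n},\qquad K=\frac{4\Lambda}\kappa,\qquad\ve=\frac1{2K},\qquad\ve_1=\frac{4^{1-n}\ve}2,
\]
and an integer $J\ge1$ with $2\Lambda4^{-J}\le\ve_1$. Given $\lambda_0>0$, we define $\lambda_j$ for $j\ge0$ by $|E_{\lambda_j}|=\kappa^j|E_{\lambda_0}|$. We write $E_j=E_{\lambda_j}$, $\hE_j=\hE_{\lambda_j}$ and $h_j=\lambda_j|E_j|$. By \eqref{double} and \eqref{incl},
\begin{equation}\label{grid}
\hE_{j+1}\subset\tfrac14\hE_j,\qquad\hE_j\subset\kappa^{-1}\hE_{j+1},\qquad\lambda_{j+1}\ge2\lambda_j,\qquad h_j\le4\int_{\lambda_j}^{\lambda_{j+1}}|E_\lambda|\,d\lambda .
\end{equation}

We treat two situations at once. In the local one, $u$ is a subsolution in $\Omega$ and all sets below lie in a fixed compact subset of $\Omega$. In the global one, $u$ stands for the zero extension of $u_+$ and all levels are nonnegative. In that case \eqref{sub} holds for every Lipschitz $\eta\ge0$, because all integrands vanish outside the bounded set $\Omega$.

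Fix a point $x$. A triple $(s,j,l)$, with $s>0$, $j\ge0$ and $l\in\R$, is called \emph{good} if the set $U=x+4s\hE_j$ satisfies
\begin{gather}
|U\cap\{u>l\}|\le\tfrac12s^n|E_j|,\label{G1}\\
\int_{U\cap\{a<u<b\}}e\,dz\le\ve s^{n-1}(b-a)\qquad\text{for all }l\le a<b .\label{G2}
\end{gather}
A pair $(s,j)$ is called \emph{heavy} if $\mu(G)>\ve_1s^{n-1}$ for some Borel set $G\subset x+2s\hE_j$ with $|G|\le s^n|E_j|$.

\begin{lem}\label{L:step}
Let $(s,j,l)$ be good, and put $l_0=l$ and $l_{i+1}=l_i+Ksh_{j+i}$. Then
\begin{itemize}
\item[(a)] the triple $(s,j+1,l_1)$ is good;
\item[(b)] if $(s,j)$ is not heavy, the triple $(s/4,j,l_J)$ is good.
\end{itemize}
\end{lem}

\begin{proof}
Let $t_0=4$, $t_{i+1}=t_i-4^{-i}$ and $U_i=x+t_is\hE_j$. Since $E_{j+i}\subset4^{-i}\hE_j$, we have
\[
U_{i+1}+sE_{j+i}\subset U_i,\qquad x+2s\hE_j\subset U_i\qquad\text{for all }i .
\]
Put $v_i=|U_i\cap\{u>l_i\}|$ and $A_i=U_i\cap\{l_i<u\le l_{i+1}\}$. We claim that for all $i\ge0$
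\begin{equation}\label{claim}
v_i\le\tfrac12s^n|E_{j+i}|\qquad\text{and}\qquad\int_{A_i}(\lambda_{j+i}+e)\,dz\le s^nh_{j+i}.
\end{equation}
The first inequality implies the second, by \eqref{G2} and $K\ve=\frac12$. The first one holds for $i=0$ by \eqref{G1}. Assume it for some $i$, and let
\[
w=\frac{\min\{(u-l_i)_+,\,l_{i+1}-l_i\}}{l_{i+1}-l_i}.
\]
For every $y\in sE_{j+i}$, the first inequality of \eqref{S} gives
\[
\int_{U_{i+1}}|w(z+y)-w(z)|\,dz\le\int_{U_i}|y\cdot Dw|\,dz\le\frac{\Lambda s|E_{j+i}|}{Ksh_{j+i}}\int_{A_i}(\lambda_{j+i}+e)\,dz\le\frac\kappa4s^n|E_{j+i}| .
\]
We average this over $y\in sE_{j+i}$. For $z\in U_{i+1}$, the average of $w(z+y)$ is at most $v_i/|sE_{j+i}|\le\frac12$. On the other hand, $w(z)=1$ where $u(z)>l_{i+1}$. Hence $\frac12v_{i+1}\le\frac14s^n|E_{j+i+1}|$, and \eqref{claim} is proven.

(a) We have $x+4s\hE_{j+1}\subset x+s\hE_j\subset U_1$. So \eqref{G1} follows from \eqref{claim} with $i=1$, and \eqref{G2} is inherited.

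(b) Condition \eqref{G1} follows from \eqref{claim} with $i=J$, since $\kappa^J\le4^{-n}$. To prove \eqref{G2}, let $U'=x+2s\hE_j$ and
\[
\eta(z)=\min\big\{1,\big(2-s^{-1}\|z-x\|_{\hE_j}\big)_+\big\}.
\]
Then $\eta=1$ on $x+s\hE_j$, $\eta=0$ outside $U'$, and $|\sigma\cdot D\eta|\le s^{-1}\|\sigma\|_{\hE_j}\one_{U'}$ almost everywhere.

The set $U'\cap\{u>l_J\}$ is covered, up to a null set, by the sets $A_i$ with $i\ge J$. Indeed, the uncovered part has measure at most $v_i$ for every $i$, and $v_i\to0$. On $A_i$ we use $\|\sigma\|_{\hE_j}\le4^{-i}\|\sigma\|_{E_{j+i}}$ and the second inequality of \eqref{S}. Together with \eqref{claim}, this gives
\[
\int_{\{u>l_J\}}|\sigma\cdot D\eta|\,dz\le\frac1s\sum_{i\ge J}\frac{4^{-i}\Lambda}{h_{j+i}}\int_{A_i}(\lambda_{j+i}+e)\,dz\le2\Lambda4^{-J}s^{n-1}\le\ve_1s^{n-1}.
\]
The set $G=U'\cap(\{u>l_J\}\cup Z)$ has measure at most $v_J\le s^n|E_j|$. As $(s,j)$ is not heavy, $\mu(G)\le\ve_1s^{n-1}$. So for $a\ge l_J$ the right-hand side of \eqref{sub} is at most $2\ve_1s^{n-1}=\ve(s/4)^{n-1}$. This is \eqref{G2} for the new triple.
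\end{proof}

\begin{lem}\label{L:heavy}
There exists $C_1=C_1(n,\Lambda,\theta)$ such that, if $(s,j)$ is heavy, then $\rho_{C_1\mu}(x,\lambda)\ge s$ for all $\lambda\le\lambda_{j+J+1}$.
\end{lem}

\begin{proof}
Let $r=2\kappa^{-J-1}s$, and let $G$ be the set from the definition of a heavy pair. By \eqref{grid}, $G\subset x+r\hE_{j+J+1}$ and $|G|\le|rE_{j+J+1}|$. Moreover $C_1\mu(G)>r^{n-1}$ with $C_1=(2\kappa^{-J-1})^{n-1}/\ve_1$. It remains to recall that $\rho$ is non-increasing in $\lambda$.
\end{proof}

The sets $sE_j$ form a two-parameter family, to which the differentiation theorem need not apply. The next lemma replaces it.

\begin{lem}\label{L:ae}
Almost every $x$ has the following property. If the triples $(s_k,j_k,l_k)$ are good at $x$, $s_kh_{j_k}\to0$ and $l_k\le l$ for all $k$, then $u(x)\le l$.
\end{lem}

\begin{proof}
Let $w$ be the truncation of $u$ at the levels $\pm m$, where $m\in\mathbb N$. Let $g=e\one_{\{|u|<m\}}$, restricted in the local case to the fixed compact set. Then $g\in L^1$. Denote by $\mathcal M_j$ the centred maximal operator over the dilates of $E_j$. It is of weak type $(1,1)$ with constant $3^n$. Therefore
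\[
\sum_j|\{\mathcal M_jg>\lambda_j\}|\le3^n\|g\|_{L^1}\sum_j\lambda_j^{-1}<\infty ,
\]
and $c(x):=\sup_j\mathcal M_jg(x)/\lambda_j$ is finite almost everywhere. If $x$ is also a Lebesgue point of $w$, then by \eqref{S}
\[
\frac1{|sE_j|}\int_{sE_j}|w(x+y)-w(x)|\,dy\le\int_0^1\frac1{|sE_j|}\int_{sE_j}|y\cdot Dw(x+ty)|\,dy\,dt\le\Lambda(1+c(x))\,sh_j .
\]
For a.e. $x$ this holds for all $m$. Suppose $u(x)>l$ and take $m>|u(x)|+|l|$. By \eqref{G1}, we have $u\le l$ on at least half of $x+s_kE_{j_k}$. So the left-hand side for $(s_k,j_k)$ is at least $\frac12(u(x)-l)$, while the right-hand side tends to zero.
\end{proof}

\begin{prop}\label{P:iter}
For a.e. $x$ the following holds. If $(s,j_0,l)$ is good at $x$ and $U=x+4s\hE_{j_0}$, then
\[
u(x)\le l+6Ks\int_{\lambda_{j_0}}^{\lambda_{j_0+J}}|E_\lambda|\,d\lambda+6KJ\,\W^{\lambda_0}(C_1\mu|_U)(x).
\]
\end{prop}

\begin{proof}
Starting from $(s,j_0,l)$, we produce an infinite sequence of good triples $(s_k,j_k,l_k)$ by Lemma~\ref{L:step}. We apply (a) if $(s_k,j_k)$ is heavy, and (b) otherwise. All the sets involved are contained in $U$. By \eqref{grid},
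\[
Ks_kh_{j_k}\le l_{k+1}-l_k\le4Ks_k\int_{\lambda_{j_k}}^{\lambda_{j_k+J}}|E_\lambda|\,d\lambda .
\]
For each index $j$ that is reached, let $s^{(j)}$ be the value of $s_k$ when it is first reached. While the index stays equal to $j$, the value $s_k$ is divided by $4$ at each step. So these steps raise the level in total by at most
\[
6Ks^{(j)}\int_{\lambda_j}^{\lambda_{j+J}}|E_\lambda|\,d\lambda .
\]
If $j>j_0$, the pair $(s^{(j)},j-1)$ is heavy for $\mu|_U$. By Lemma~\ref{L:heavy}, $s^{(j)}\le\rho_{C_1\mu|_U}(x,\lambda)$ for $\lambda\le\lambda_{j+J}$. Every $\lambda$ belongs to at most $J$ of the intervals $[\lambda_j,\lambda_{j+J})$. Hence $\sup_kl_k$ does not exceed the asserted bound. If that bound is finite, then $s_kh_{j_k}\to0$, and Lemma~\ref{L:ae} completes the proof.
\end{proof}

\subsection{The main estimates}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $R=\mu(\Omega)^{1/(n-1)}$ and $s=\ve^{-1/(n-1)}R$. Let $\lambda_0$ be any level with $|RE_{\lambda_0}|\ge|\Omega|$. Then $(s,0,0)$ is good at every $x$. Indeed, \eqref{G1} holds because $s^n\ge2R^n$, and \eqref{G2} is \eqref{sub} with $\eta=1$. Proposition~\ref{P:iter} gives, for a.e. $x$,
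\begin{equation}\label{global}
u(x)\le6Ks\int_{\lambda_0}^{\lambda_J}|E_\lambda|\,d\lambda+6KJ\,\W^{\lambda_0}(C_1\mu)(x).
\end{equation}

For \eqref{est2} we take $\lambda_0=\Theta(\tau_0)$. Then $|RE_{\lambda_0}|=|\Omega|$, $R|E_{\lambda_0}|=|\Omega|^{1/n}/\tau_0$ and $\lambda_J=\Theta(\kappa^{-J/n'}\tau_0)$. The first term in \eqref{global} is therefore at most $C|\Omega|^{1/n}\psi(C\tau_0)$.

For \eqref{est1} we take $\lambda_0$ so small that also $\Omega-\Omega\subset s\hE_{\lambda_0}$, which is possible by \eqref{incl}. Then $(s,0)$ is heavy at every $x\in\Omega$, with $G=\Omega$. By Lemma~\ref{L:heavy}, the first term in \eqref{global} is at most $6K\,\W(C_1\mu)(x)$. In both cases we conclude by \eqref{inside}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We use \eqref{sub} with $\eta(z)=\min\{1,2(1-r^{-1}\|z-x_0\|_{E_{\lambda_0}})_+\}$. Since $\|\sigma\|_{E_{\lambda_0}}=\|\sigma\|_{F_{\lambda_0}}/|E_{\lambda_0}|$, we obtain for all $a<b$
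\[
\frac1{b-a}\int_{(x_0+\frac r2E_{\lambda_0})\cap\{a<u<b\}}e\,dz\le\mu(V)+\frac2r\int_V\|\sigma\|_{E_{\lambda_0}}\,dz\le2Mr^{n-1}.
\]
Let $s=(2M/\ve)^{1/(n-1)}r$, and let $j_0$ be the least integer with $4^{1-j_0}Ls\le r/4$. Then $4s\hE_{j_0}\subset\frac r4E_{\lambda_0}$. So the triple $(s,j_0,l)$ with $l=(u_+\one_V)^*(\frac12s^n|E_{j_0}|)$ is good at every $x\in x_0+\frac r4E_{\lambda_0}$. Proposition~\ref{P:iter} and \eqref{inside} give \eqref{est3} with $N=\max\{2\kappa^{-j_0-J},6Ks/r\}$.

\medskip
We turn to the converse. Suppose that for some $\delta\in(0,1)$ we have $E_{\lambda'}\subset\frac14E_\lambda$ whenever $|E_{\lambda'}|\le\delta|E_\lambda|$. Iterating this and using the first inclusion in \eqref{incl}, we get \textbf{(B)} with $\delta^\theta=\frac14$ and $L=1/\delta$. So if \textbf{(B)} fails, then for every $\delta\in(0,1)$ there are $\lambda_0<\lambda'$ such that the sets $E=E_{\lambda_0}$ and $E'=E_{\lambda'}$ satisfy
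\[
|E'|\le\delta|E|,\qquad\alpha:=\sup_{y\in E'}\|y\|_E\ge\tfrac14 .
\]
Choose $\xi$ with $\sup_E\xi\cdot y=1$ and $\sup_{E'}\xi\cdot y=\alpha$. By John's theorem there is a linear map $P$ with $P\mathbb B\subset E'\subset\sqrt nP\mathbb B$, where $\mathbb B$ is the unit ball. After a rotation, in the coordinates $z=(z_1,z')=P^{-1}x$ we have $\xi\cdot x=z_1/d$, where $1/\alpha\le d\le\sqrt n/\alpha$. In particular $E\subset\{|z_1|<d\}$. With $\mathbf e_1$ the first coordinate vector, define on $\rn$
\[
u=\lambda'|E'|\,(z_1+d-|z'|)_+,\qquad\sigma=|E'|^{-1}P\mathbf e_1\,\one_{\{u>0\}} .
\]
Since $\one_{\{u>0\}}$ is non-decreasing in $z_1$, we have $\dv\sigma\ge0$ in distributions. On $\{u>0\}$ we have $\sigma\cdot Du=\lambda'$, $\sigma\in\overline{F_{\lambda'}}$, and $|y\cdot Du|\le\sqrt{2n}\,\lambda'$ for $y\in F_{\lambda'}$. By Lemma~\ref{L:operator}, $\sigma=\opA(x,Du)$ for an operator satisfying \textbf{(A)} with $\Lambda=\Lambda(n)$. Thus $u$ is a Lipschitz weak subsolution with $\mu=0$.

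We take $V=E$ and $r=1$. The set $V\cap\{u>0\}$ lies in $\{|z_1|<d,\ |z'|<2d\}$, so its measure is at most $c(n)\alpha^{-n}|E'|$. On this set $\|\sigma\|_{F_{\lambda_0}}\le\alpha|E|/|E'|$. Hence the average of $\|\sigma\|_{F_{\lambda_0}}$ over $V$ is at most $c(n)\alpha^{1-n}$, which is bounded by some $M=M(n)$. The constant $N$ is therefore independent of $\delta$. For small $\delta$ the first term in \eqref{est3} vanishes, and by continuity of $u$ that estimate gives
\begin{equation}\label{contra}
\lambda'|E'|/\alpha\le u(0)\le N\lambda^*|E| .
\end{equation}

The condition $\Phi(2\xi)\le c\,\Phi(\xi)$ is equivalent to $\wt\Phi(cy/2)\ge c\,\wt\Phi(y)$, so it implies $F_{c\lambda}\subset\frac c2F_\lambda$. With \eqref{F} this gives
\[
F_{\lambda'}\subset\gamma\,\frac{\lambda'}{\lambda^*}F_{\lambda^*},\qquad\text{where }\gamma=2(\lambda^*/\lambda')^{1/\log_2c},
\]
as soon as $\lambda'\ge\lambda^*$. By \eqref{F} we also have $\lambda'/\lambda^*\ge(N\delta)^{-1/n'}$ for $\delta<1/N$, so $\gamma\to0$ as $\delta\to0$. Lemma~\ref{L:volume} gives $F_{\lambda^*}\subset nN^{n-1}F_{\lambda_0}$. Therefore
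\[
\alpha\le\gamma\,nN^{n-1}\frac{\lambda'|E'|}{\lambda^*|E|},
\]
which contradicts \eqref{contra} for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
In this proof, for $k\ge0$, we let $\tau_k=2^k\tau_0$ and $\lambda_k=\Theta(\tau_k)$, so that $|E_{\lambda_k}|=\tau_k^{-n'}$. Put
\[
m(s)=\int_0^sf^*\,dt,\qquad S_k=\sup\{s>0:m(s)>\tau_ks^{1/n'}\}.
\]
Then $S_k\le(\|f\|_{L^1}/\tau_k)^{n'}$. Since $m$ is non-decreasing, $S_k\ge2^{n'}S_{k+1}$.

Suppose $r$ and $G$ are admissible in \eqref{rho} at the level $\lambda_k$, and let $s=|rE_{\lambda_k}|$. Then
\begin{equation}\label{adm}
|G|\le s,\qquad\int_Gf\,dx>r^{n-1}=\tau_ks^{1/n'} .
\end{equation}
Thus $s\le S_k$, and $r|E_{\lambda_k}|=s^{1/n}/\tau_k\le S_k^{1/n}/\tau_k$. For $s\in[S_k,2S_k]$ we have $m(s)\ge\frac12\tau_ks^{1/n'}$. As $\rho$ and $|E_\lambda|$ are non-increasing in $\lambda$, we get for every $x$
\begin{equation}\label{dyadic}
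\int_{\lambda_k}^{\lambda_{k+1}}\rho_f(x,\lambda)|E_\lambda|\,d\lambda\le2S_k^{\frac1n}\psi(2\tau_k)\le c(n)\int_{S_k}^{2S_k}s^{\frac1n-1}\psi\Big(\frac{4m(s)}{s^{1/n'}}\Big)\,ds .
\end{equation}
The intervals $(S_k,2S_k)$ are disjoint, and $m(s)/s^{1/n'}=s^{1/n}f^{**}(s)$. Summing over $k$ proves \eqref{est4} for $t=0$ and every $\Phi$.

Now assume \textbf{(B)}, and let $\Omega_k=\{x:\rho_f(x,\lambda_k)>0\}$. Each $x\in\Omega_k$ has a set $G\subset x+LrE_{\lambda_k}$ satisfying \eqref{adm}. By Vitali's lemma there are disjoint sets $x_i+Lr_iE_{\lambda_k}$ whose fivefold dilates cover $\Omega_k$. Let $s_i=|r_iE_{\lambda_k}|$, and let $\Sigma$ be the sum of finitely many $s_i$. The corresponding sets $G_i$ are disjoint, so
\[
m(\Sigma)>\tau_k\sum_is_i^{1/n'}\ge\tau_k\Sigma^{1/n'} .
\]
Hence $\Sigma\le S_k$, and $|\Omega_k|\le AS_k$ with $A=(5L)^n$.

Given $t>0$, let $k_0$ be the least $k\ge0$ with $AS_k\le t$. Outside $\Omega_{k_0}$, which has measure at most $t$, we have $\rho_f(x,\lambda)=0$ for $\lambda\ge\lambda_{k_0}$. So $(\W^{\lambda_0}f)^*(t)$ is bounded by the sum of the right-hand sides of \eqref{dyadic} over $k<k_0$. For such $k$ the intervals $(S_k,2S_k)$ lie in $(t/A,2S_0)$. We substitute $s/A$ for $s$ and use $f^{**}(s/A)\le Af^{**}(s)$ to obtain \eqref{est4}.
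\end{proof}

\subsection{Direct consequences}

\begin{rem}\rm
If $\Phi$ is radial, then $\hE_\lambda=E_\lambda$ is a ball. The derivation of \eqref{dyadic} uses only that $m$ is non-decreasing. So it applies when $m(s)$ is the $\mu$-measure of the ball of volume $s$ centred at $x$. This gives $\W\mu\le C\,\mathbf W_{1,\psi}(C\mu)$, and \eqref{est1} becomes the upper bound by \eqref{wolff}.

For a general $\Phi$, combining \eqref{est2} with Theorem~\ref{T3} gives
\[
\operatorname*{ess\,sup}_\Omega u\le C\int_0^{C|\Omega|}s^{\frac1n-1}\psi\big(Cs^{\frac1n}f^{**}(s)\big)\,ds ,
\]
which is the case $t=0$ of \eqref{sym}, up to constants.
\end{rem}

Let $\Phi(\xi)=\sum_i|\xi_i|^{p_i}$ with $1<p_i<\infty$, and put
\[
\nu=\frac1{n-1}\Big(\sum_{i=1}^n\frac1{p_i}-1\Big),\qquad I=\{i:\nu p_i<1\}.
\]
The set $F_\lambda$ is comparable to the box with half-sides $\lambda^{1/p_i'}$. Consequently,
\begin{equation}\label{box}
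|E_\lambda|\approx\lambda^{\nu-1},\qquad E_\lambda\text{ is comparable to the box with half-sides }\lambda^{\nu-1/p_i}.
\end{equation}
The set $I$ is non-empty, and it contains all indices exactly when \eqref{threshold} holds.

\begin{coro}\label{C:powers}
Let $\Phi(\xi)=\sum_i|\xi_i|^{p_i}$ with arbitrary exponents such that $\sum_i1/p_i>1$. Let $u$ be as in Theorem~\ref{T1}, with $\mu(\Omega)\le1$. Then for a.e. $x\in\Omega$
\[
u(x)\le C\sup_{y\in\operatorname{supp}\mu}\ \min_{i\in I}\ |x_i-y_i|^{-\frac{\nu p_i}{1-\nu p_i}},\qquad C=C(n,\Lambda,p_1,\dots,p_n).
\]
\end{coro}

\begin{proof}
Choose $\theta$ with $\theta(1-\nu)\le1/p_i-\nu$ for all $i\in I$. By \eqref{box},
\[
\hE_\lambda\subset\{z:|z_i|\le C\lambda^{\nu-1/p_i}\text{ for }i\in I\}.
\]
We have $\rho_{C\mu}\le C$. Moreover, $\rho_{C\mu}(x,\lambda)>0$ forces $\lambda\le C\min_{i\in I}|x_i-y_i|^{-p_i/(1-\nu p_i)}$ for some $y\in\operatorname{supp}\mu$. As $\nu>0$, it remains to integrate $\lambda^{\nu-1}$ in \eqref{est1}.
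\end{proof}

Under \eqref{threshold} and for $\mu=\delta_0$, this is the type of bound found in \cite{CV}. Beyond \eqref{threshold}, it shows that a singularity of the datum can make $u$ unbounded only along the coordinate directions $i\notin I$.

\section{Local regularity in rearrangement invariant spaces}\label{sec:reg}

For $f\in L^1_{loc}(\Omega)$, we call $u$ a \emph{solution} to $-\dv\opA(x,Du)=f$ if it belongs to the class of functions described in Section~\ref{sec:main}, $\sigma\in L^1_{loc}(\Omega)$, and
\begin{equation}\label{sol}
\int_\Omega\sigma\cdot D\big(\eta\,T(u)\big)\,dx=\int_\Omega f\,\eta\,T(u)\,dx
\end{equation}
for all compactly supported Lipschitz $\eta$ and all Lipschitz $T$ that are constant near $+\infty$ and near $-\infty$. Then $u$ and $-u$ are subsolutions with $\mu=|f|\,dx$.

Let $|\Omega|<\infty$. Let $X(\Omega)$ and $Y(\Omega)$ be quasi-normed rearrangement invariant spaces in the sense of \cite{BCM}, with representation spaces $\overline X$ and $\overline Y$ on $(0,|\Omega|)$. We use that they are lattices lying between $L^\infty$ and $L^1$, and that dilations act on $\overline X$ and $\overline Y$. We set
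\[
\mathcal H\phi(t):=\int_t^{|\Omega|}s^{\frac1n-1}\psi\big(s^{\frac1n}\phi^{**}(s)\big)\,ds .
\]

\begin{theo}\label{T4}
Suppose $\Phi$ satisfies {\bf(B)}. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $\mathcal H\phi\in\overline Y$ for every $\phi\in\overline X$.
\item[(ii)] For every open set $\Omega'\subset\Omega$ and every $\opA$ satisfying {\bf(A)} with some $\Lambda$, each solution in $\Omega'$ with $f\in X_{loc}(\Omega')$ belongs to $Y_{loc}(\Omega')$.
\end{itemize}
\end{theo}

The necessity of (i) rests on a replacement for radial solutions.

\begin{prop}\label{P:extremal}
Assume {\bf(B)}. Let $\phi\ge0$ be non-increasing, integrable and non-zero on $(0,|\Omega|)$. There exist an ellipsoid $Q_0$ centred at $0$, a monotone operator satisfying {\bf(A)}, and a solution $u$ in $Q_0$ with datum $f\ge0$, such that $u$ is bounded away from the origin and
\[
f^*(t)\le C\phi(ct),\qquad\mathcal H(c\phi)(t)\le C\,u^*(ct)\qquad\text{for }0<t<|\Omega| .
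\]
The constants $c$, $C$ and $\Lambda$ depend only on $n$, $\theta$ and $L$.
\end{prop}

\begin{proof}
\emph{Step 1: nested bodies.} For a small $\varkappa\in(0,1)$ to be fixed, let
\[
s_k=\varkappa^k|\Omega|,\qquad m_k=s_k\phi^{**}(s_k),\qquad\tau_k=s_k^{1/n}\phi^{**}(s_k),\qquad\lambda_k=\Theta(\tau_k),
\]
and
\[
V_k=\frac1{\phi^{**}(s_k)}F_{\lambda_k}=m_k^{\frac1{n-1}}E_{\lambda_k}.
\]
Then $|V_k|=s_k$ and $\varkappa m_k\le m_{k+1}\le m_k$. We claim that $V_{k+1}\subset nL^{n-1}\varkappa^\theta V_k$.

Suppose first $\lambda_{k+1}\ge\lambda_k$. Then $\varkappa$ is the product of $(m_{k+1}/m_k)^{n'}$ and $|E_{\lambda_{k+1}}|/|E_{\lambda_k}|$, both at most $1$. The claim follows from \textbf{(B)} and $\theta\le1/n$.

Suppose now $\lambda_{k+1}<\lambda_k$. Then $\varkappa$ is the product of $(\phi^{**}(s_k)/\phi^{**}(s_{k+1}))^n$ and $|F_{\lambda_{k+1}}|/|F_{\lambda_k}|$, again both at most $1$. The claim follows from \eqref{lower} in the Appendix.

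We fix $\varkappa$ so that $V_{k+1}\subset\frac1{2\sqrt n}V_k$, and choose open centred ellipsoids with $Q_k\subset V_k\subset\sqrt nQ_k$. Then $Q_{k+1}\subset\frac12Q_k$ and $|Q_{k+1}|\approx|Q_k|\approx s_k$.

\emph{Step 2: the solution in $Q_k\setminus Q_{k+1}$.} Write $Q_k=P\mathbb B$ and $Q_{k+1}=Pe^{-S}\mathbb B$, where $S$ is symmetric with eigenvalues in $[\log2,C]$. Every point of this ring is uniquely of the form $x=Pe^{-tS}\omega$, with $t\in(0,1]$ and $|\omega|=1$. Differentiating $|e^{tS}P^{-1}x|=1$, we get
\begin{equation}\label{Dt}
y\cdot Dt=-\frac{\omega\cdot e^{tS}P^{-1}y}{\omega\cdot S\omega}\qquad\text{for }y\in\rn .
\end{equation}
The flow of the field $\zeta(x)=PSP^{-1}x$ preserves $\omega$, and $\zeta\cdot Dt=-1$. Let $q(t)=|Q_k|e^{-t\operatorname{tr}S}$ be the volume of $Pe^{-tS}\mathbb B$. Then $\dv(\zeta/q(t))=0$. With $m(t)=(1-t)m_k+tm_{k+1}$ and $\delta_k=s_k^{1/n}\psi(\tau_k)=\lambda_k/\phi^{**}(s_k)$, we define
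\[
u=\sum_{i<k}\delta_i+t\delta_k,\qquad\sigma=-\frac{m(t)}{n\,q(t)\;\omega\cdot S\omega}\,\zeta .
\]
Inside the ring,
\[
f:=-\dv\sigma=\frac{m_k-m_{k+1}}{n\,q(t)\;\omega\cdot S\omega},\qquad0\le f\le C\phi(s_{k+1}).
\]
By \eqref{Dt}, on each level set of $t$ the field $\sigma$ has the same normal component as $-m(t)x/(nq(t))$. So the normal components match on every $\partial Q_k$. They have one sign there, with total flux $m_k\to0$. Also $\int_{Q_k\setminus Q_{k+1}}|\sigma|\le Cm_k\operatorname{diam}Q_k$, which is summable. Hence $\sigma\in L^1(Q_0)$, and $-\dv\sigma=f$ in $Q_0$ in distributions.

\emph{Step 3: the operator.} In the $k$-th ring we have
\[
\sigma\cdot Du\approx\delta_km_k/s_k=\lambda_k,\qquad\sigma\in C(m_k/s_k)V_k=CF_{\lambda_k}.
\]
By \eqref{Dt}, $|y\cdot Du|\le C\delta_k$ for $y\in V_k$, that is, $|y\cdot Du|\le C\lambda_k$ for $y\in F_{\lambda_k}$. Lemma~\ref{L:operator} provides $\opA$ with $\sigma=\opA(x,Du)$.

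If $u$ is unbounded, the test functions in \eqref{sol} are Lipschitz, so \eqref{sol} holds. If $u$ is bounded, then $\int e\le C\sum_k\delta_km_k<\infty$. In that case \eqref{sol} follows by dominated convergence, after truncating $u$ at its value on $\partial Q_k$.

\emph{Step 4: rearrangements.} Let $s_{k+1}\le t<s_k$. Outside $Q_{k+1}$ we have $f\le C\phi(s_{k+1})$, so $f^*(t)\le C\phi(\varkappa t)$. For $s\in[s_{i+1},s_i]$ we have $\varkappa s^{1/n}\phi^{**}(s)\le\tau_i$, and therefore $\mathcal H(\varkappa\phi)(t)\le n\sum_{i\le k}\delta_i$. Finally, $u\ge\sum_{i\le k}\delta_i$ on $Q_{k+1}$, whose measure exceeds $ct$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Assume (i). Fix $x_0\in\Omega'$ and a compact neighbourhood $\Omega''\subset\Omega'$ of $x_0$. Let $C$ be the constant of Theorem~\ref{T2}. Choose $\lambda_0$ so large that $s_0\le|\Omega|$ in Theorem~\ref{T3} for the datum $C|f|\one_{\Omega''}$. Then choose $r$ so small that $V=x_0+rE_{\lambda_0}\subset\Omega''$. Since $f,\sigma\in L^1_{loc}$, Theorem~\ref{T2} applies to $u$ and $-u$ with some finite $M$. Together with Theorem~\ref{T3}, it gives for $V'=x_0+\frac r4E_{\lambda_0}$ and some finite $C'$
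\[
(u\one_{V'})^*\le C'+C'\,\mathcal H\big(C'(f\one_{\Omega''})^*\big)\in\overline Y .
\]
This proves (ii).

Assume (ii), and let $\phi\in\overline X$ be non-zero. We apply Proposition~\ref{P:extremal} to $\phi^*/c$. We may assume $0\in\Omega$, and we take $\Omega'=\Omega\cap Q_0$. The datum belongs to $X$, so $u$ belongs to $Y$ near the origin. As $u$ is bounded elsewhere, $u^*\in\overline Y$, and thus $\mathcal H\phi\in\overline Y$.
\end{proof}

\section{Failure of the classical bounds for anisotropic problems}\label{sec:fail}

In this section $x=(x',x_n)$ and $\Phi(\xi)=|\xi'|^p+|\xi_n|^q$ with $1<p<q$. This function is equivalent to a sum of powers, so \eqref{box} applies to it. The first example is modelled on the Barenblatt solution of the fast diffusion equation, with $x_n$ playing the role of time.

\begin{theo}\label{T5}
Suppose $1<\frac{n-1}p+\frac1q<1+\frac{n-1}q$, so that {\bf(B)} holds. There exist $m>0$, a monotone operator satisfying {\bf(A)}, and a renormalized solution to $-\dv\opA(x,Du)=m\delta_0$ in $\rn$, such that $u\to0$ at infinity and
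\[
u>0\ \text{ in }\{x_n>0\},\qquad u=0\ \text{ in }\{x_n<0\}.
\]
\end{theo}

The hypothesis holds for any $p\in(1,n)$ and $q>p$ close to $p$. The rescaled functions $ru(x/r)$ give the same example for every mass, and the reflection $x\mapsto-x$ exchanges the half-spaces. So for no functional $W$ can an estimate $cW(c\mu)\le u\le CW(C\mu)$ hold for all operators of the class. The operator in the example depends on $x$. Whether a lower bound holds for $\opA=\nabla\Phi$ and general $\Phi$ is not decided here.

\begin{proof}
By the hypothesis,
\[
\beta:=\frac{p(q-1)}{p(q-1)-(n-1)(q-p)}\in\Big(\frac qp,\infty\Big),\qquad\text{so that}\qquad\alpha:=\frac{\beta p-q}{q-p}>0 .
\]
We set $u=0$ and $\sigma=0$ for $x_n\le0$. For $z=x_n>0$ we define
\[
g=\Big(\frac z{z^\beta+|x'|}\Big)^{\frac p{q-p}},\qquad u=zg,\qquad\sigma=-g^{q-1}\Big(\frac{\beta x'}z,\,1\Big).
\]
The function $u$ is locally Lipschitz off the origin, and $u\le(z^\beta+|x'|)^{-\alpha/\beta}$. In the coordinates $x'=yz^\beta$, $y\in\R^{n-1}$, we have
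\[
u=z^{-\alpha}(1+|y|)^{-\frac p{q-p}},\qquad g^{q-1}\,dx=w(y)\,dy\,dz,\qquad w(y)=(1+|y|)^{-\frac{p(q-1)}{q-p}} .
\]
The hypothesis also gives $m:=\int_{\R^{n-1}}w\,dy<\infty$.

The vector $(\beta x'/z,1)$ is the velocity of the curve $z\mapsto(yz^\beta,z)$. Each such curve runs from the origin to infinity, and $u$ decreases along it from $\infty$ to $0$. Integrating along these curves, we find that $\sigma\in L^1_{loc}(\rn)$, that $\int_{\{u<k\}}\sigma\cdot Du\,dx=km$, and that
\[
\int_{\rn}\sigma\cdot D\big(\eta\,T(u)\big)\,dx=m\,\eta(0)\,T(+\infty)
\]
for $\eta$ and $T$ as in \eqref{sol}. This is the renormalized formulation of the equation.

Finally, $\sigma\cdot Du=\alpha g^q$, while
\[
|D_{x'}u|\le Cg^{q/p},\qquad|\partial_nu|\le Cg,\qquad|\sigma'|\le\beta g^{q/p'},\qquad|\sigma_n|=g^{q/q'} .
\]
Thus $\Phi(Du)+\wt\Phi(\sigma)\le C\,\sigma\cdot Du$. In particular, the truncations of $u$ have locally integrable gradients off the origin, so they belong to $W^{1,1}_{loc}(\rn)$. Lemma~\ref{L:operator} provides the operator.
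\end{proof}

The second example shows that the hulls are needed in Theorem~\ref{T1}.

\begin{prop}\label{P:hull}
Suppose $\frac{n-1}p+\frac1q>1+\frac{n-1}q$. Then there is $\Lambda$ for which \eqref{est1} fails, with every constant $C$, if $\rho$ is replaced by $\rho^0$ from \eqref{plain}.
\end{prop}

\begin{proof}
Let $z=(1-|x_n|)_+$ and $\langle x'\rangle=(1+|x'|^2)^{1/2}$. Let $\chi$ be the indicator of $\{|x'|<R\}$, where $R\ge1$. We define
\[
u=z^{\frac q{q-p}}\exp(-\langle x'\rangle),\qquad\sigma=-u^{p-1}\Big(\frac{x'}{\langle x'\rangle},\ n\chi z\operatorname{sgn}x_n\Big).
\]
Then $\sigma\cdot Du\ge\frac12u^p$ and $\Phi(Du)+\wt\Phi(\sigma)\le c(R)u^p$, so Lemma~\ref{L:operator} applies. For $x_n\ne0$ and $R$ large,
\[
\dv\sigma\ge u^{p-1}\Big((p-1)\frac{|x'|^2}{\langle x'\rangle^2}-\frac{n-1}{\langle x'\rangle}+n\chi\Big)\ge0 .
\]
Hence $-\dv\sigma\le\mu$, where $\mu$ is $2n$ times the surface measure of the disc $\{x_n=0,\ |x'|<R\}$. For small $\delta>0$, the function $u-\delta$ is a subsolution with zero boundary values in the bounded set $\{u>\delta\}$.

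In \eqref{box} we now have $1/q<\nu<1/p$. Let $\frac12<|x_n|<1$ and $|x'|>2R$. If $\rho^0_{C\mu}(x,\lambda)>0$, then $\lambda^{\nu-1/q}\ge c$ and $\lambda^{\nu-1/p}\ge c|x'|$, with $c$ depending on $C$. These inequalities are incompatible for large $|x'|$. So the modified potential vanishes at such points, whereas $u-\delta>0$ there for small $\delta$.
\end{proof}

\section{Appendix}

\subsection{Convex bodies and Assumption {\bf(B)}}

\begin{lem}\label{L:volume}
If $U\subset U'$ are bounded, open, symmetric convex sets in $\rn$, then $U'\subset n\frac{|U'|}{|U|}U$.
\end{lem}

\begin{proof}
Let $y\in U'$ and $t=\|y\|_U>0$. Choose $\xi$ with $|\xi\cdot x|\le1$ on $U$ and $\xi\cdot y=t$. Let $a$ be the area of $U\cap\xi^\perp$. By Brunn's theorem this section is the largest among the parallel ones, so $|U|\le2a/|\xi|$. The double cone over it with vertices $\pm y$ lies in $U'$ and has volume $2ta/(n|\xi|)$. Since $U'$ is open, it is strictly larger than this cone, so $t<n|U'|/|U|$.
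\end{proof}

Assume \textbf{(B)}, let $\lambda\le\lambda'$ and $\beta=|E_{\lambda'}|/|E_\lambda|$. Applying the lemma to $E_{\lambda'}\subset L\beta^\theta E_\lambda$ gives $E_\lambda\subset nL^{n-1}\beta^{(n-1)\theta-1}E_{\lambda'}$. In terms of the sets $F_\lambda$, this reads
\begin{equation}\label{lower}
F_\lambda\subset nL^{n-1}\Big(\frac{|F_\lambda|}{|F_{\lambda'}|}\Big)^\theta F_{\lambda'}\qquad\text{for }\lambda\le\lambda' .
\end{equation}

\begin{lem}\label{L:B}
Assumption {\bf(B)} holds for every radial $\Phi$. For $\Phi(\xi)=\sum_i|\xi_i|^{p_i}$ it is equivalent to \eqref{threshold}. It also holds if $t^p\Phi(\xi)\le\Phi(t\xi)\le t^q\Phi(\xi)$ for $t\ge1$, where $1<p\le q\le\infty$ and $(n-1)/p'>(n-2)/q'$.
\end{lem}

\begin{proof}
For radial $\Phi$ the sets $E_\lambda$ are balls, and we take $\theta=1/n$ and $L=1$. The second statement follows from \eqref{box}.

In the third case, let $k=\lambda'/\lambda\ge1$ and $v=|F_{\lambda'}|/|F_\lambda|$. By duality,
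\[
k^{1/p'}F_\lambda\subset F_{\lambda'}\subset k^{1/q'}F_\lambda .
\]
Lemma~\ref{L:volume} applied to the first inclusion gives $F_{\lambda'}\subset nv\,k^{-(n-1)/p'}F_\lambda$. We take the geometric mean of this bound and the second inclusion, with weights $\gamma$ and $1-\gamma$, where $\gamma=(1+(n-1)q'/p')^{-1}$. The powers of $k$ cancel, so $F_{\lambda'}\subset(nv)^\gamma F_\lambda$. The hypothesis means that $\gamma<1/(n-1)$, and \textbf{(B)} follows with $\theta=\min\{1/n,\,1-(n-1)\gamma\}$.
\end{proof}

\subsection{Construction of operators}

\begin{lem}\label{L:operator}
Let $\xi_0$ and $\sigma$ be measurable vector fields and $e=\sigma\cdot\xi_0$. Suppose that, for some $\Lambda\ge1$, almost everywhere
\begin{equation}\label{pair}
\Phi(\xi_0/\Lambda)\le e,\qquad\wt\Phi(\sigma/\Lambda)\le e .
\end{equation}
Then there is an integrand $\mathcal F(x,\xi)$, even, convex and $C^1$ in $\xi$, such that $\opA=\nabla_\xi\mathcal F$ satisfies {\bf(A)} with constant $9\Lambda$ and $\opA(x,\xi_0(x))=\sigma(x)$.

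Moreover, \eqref{pair} holds with $\Lambda=c^2$ at any point where, for some $c\ge1$ and $\lambda>0$, we have $e\ge\lambda/c$, $\sigma\in c\overline{F_\lambda}$, and $|y\cdot\xi_0|\le c\lambda$ for all $y\in F_\lambda$.
\end{lem}

\begin{proof}
Let $\Phi_1(\xi)=\Phi(\xi/(8\Lambda))$. Where $e=0$ we have $\xi_0=\sigma=0$, and we take $\mathcal F=\Phi_1$. Elsewhere, let $\sigma_1=\nabla\Phi_1(\xi_0)$. Then
\[
\wt\Phi(8\Lambda\sigma_1)=\wt{\Phi_1}(\sigma_1)\le\sigma_1\cdot\xi_0\le\Phi_1(2\xi_0)\le e/4 .
\]
Put $\sigma_2=\sigma-\sigma_1$ and $e_2=\sigma_2\cdot\xi_0\ge\frac34e$. By convexity, $\wt\Phi(\sigma_2/(8\Lambda))\le e/4\le e_2/2$.

Fix an even convex $C^1$ function $H$ with $H=0$ on $[-\frac12,\frac12]$ and $H'=1$ on $[1,\infty)$. Define
\[
\mathcal F(x,\xi)=\Phi_1(\xi)+e_2\,H(\sigma_2\cdot\xi/e_2).
\]
Then $\nabla_\xi\mathcal F(x,\xi_0)=\sigma$. By Young's inequality, the second term is at most $(|\sigma_2\cdot\xi|-e_2/2)_+\le\Phi(8\Lambda\xi)$. Hence $\Phi(\xi/(8\Lambda))\le\mathcal F(x,\xi)\le\Phi(9\Lambda\xi)$, and
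\[
\opA\cdot\xi=\mathcal F(x,\xi)+\wt{\mathcal F}(x,\opA)\ge\Phi\Big(\frac\xi{9\Lambda}\Big)+\wt\Phi\Big(\frac\opA{9\Lambda}\Big).
\]

For the last statement, note that $y\cdot\xi_0/c\le\lambda\|y\|_{F_\lambda}\le\lambda+\wt\Phi(y)$ for all $y\in\rn$. So $\Phi(\xi_0/c)\le\lambda\le ce$. Also $\wt\Phi(\sigma/c)\le\lambda\le ce$, and \eqref{pair} follows by convexity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCZG} A.~Alberico, I.~Chlebicka, A.~Cianchi, A.~Zatorska-Goldstein. Fully anisotropic elliptic problems with minimally integrable data. \emph{Calc. Var. Partial Differential Equations}, 58:186, 2019.

\bibitem{BS} C.~Bennett, R.~Sharpley. \emph{Interpolation of operators}. Academic Press, 1988.

\bibitem{BGM} L.~Boccardo, T.~Gallou\"et, P.~Marcellini. Anisotropic equations in $L^1$. \emph{Differential Integral Equations}, 9:209--212, 1996.

\bibitem{BCM} M.~Borowski, I.~Chlebicka, B.~Miasojedow. Boundedness of Wolff-type potentials and applications to PDEs. arXiv preprint, September 2022.

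\bibitem{CGZG} I.~Chlebicka, F.~Giannetti, A.~Zatorska-Goldstein. Wolff potentials and local behaviour of solutions to measure data elliptic problems with Orlicz growth. arXiv:2006.02172.

\bibitem{CKLZ} I.~Chlebicka, M.~Kim, Y.~Li, C.~Zhang. Orlicz potential theory: balayage, Riesz measures, and very weak solutions. arXiv:2606.29912.

\bibitem{Ci-loc} A.~Cianchi. Local boundedness of minimizers of anisotropic functionals. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 17:147--168, 2000.

\bibitem{Ci-sym} A.~Cianchi. Symmetrization in anisotropic elliptic problems. \emph{Comm. Partial Differential Equations}, 32:693--717, 2007.

\bibitem{Ci-pot} A.~Cianchi. Nonlinear potentials, local solutions to elliptic equations and rearrangements. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 10:335--361, 2011.

\bibitem{CS} A.~Cianchi, M.~Sch\"affner. Local boundedness of minimizers under unbalanced Orlicz growth conditions. arXiv:2309.16803.

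\bibitem{CV} F.~C. C\^{\i}rstea, J.~V\'etois. Fundamental solutions for anisotropic elliptic equations: existence and a priori estimates. \emph{Comm. Partial Differential Equations}, 40:727--765, 2015.

\bibitem{DMOP} G.~Dal~Maso, F.~Murat, L.~Orsina, A.~Prignet. Renormalized solutions of elliptic equations with general measure data. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 28:741--808, 1999.

\bibitem{DiB} E.~DiBenedetto. \emph{Degenerate parabolic equations}. Springer, 1993.

\bibitem{Gia} M.~Giaquinta. Growth conditions and regularity, a counterexample. \emph{Manuscripta Math.}, 59:245--248, 1987.

\bibitem{KM92} T.~Kilpel\"ainen, J.~Mal\'y. Degenerate elliptic equations with measure data and nonlinear potentials. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 19:591--613, 1992.

\bibitem{KM94} T.~Kilpel\"ainen, J.~Mal\'y. The Wiener test and potential estimates for quasilinear elliptic equations. \emph{Acta Math.}, 172:137--161, 1994.

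\bibitem{KuMi} T.~Kuusi, G.~Mingione. Guide to nonlinear potential estimates. \emph{Bull. Math. Sci.}, 4:1--82, 2014.

\bibitem{LSS} V.~Liskevich, I.~I. Skrypnik, Z.~Sobol. Potential estimates for quasi-linear parabolic equations. \emph{Adv. Nonlinear Stud.}, 11:905--915, 2011.

\bibitem{Maly} J.~Mal\'y. Wolff potential estimates of superminimizers of Orlicz type Dirichlet integrals. \emph{Manuscripta Math.}, 110:513--525, 2003.

\bibitem{Mar} P.~Marcellini. Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions. \emph{J. Differential Equations}, 90:1--30, 1991.

\bibitem{SSY} M.~Savchenko, I.~Skrypnik, Y.~Yevgenieva. On the continuity of solutions to the anisotropic $N$-Laplacian with $L^1$ lower order term. arXiv:2505.03381.

\bibitem{Tal} G.~Talenti. Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces. \emph{Ann. Mat. Pura Appl. (4)}, 120:159--184, 1979.

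\end{thebibliography}

\end{document}
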